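# The Hessian criterion for Lefschetz elements, without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The criterion of Watanabe and Maeno–Watanabe describes the strong Lefschetz elements of the apolar algebra of a form by the nonvanishing of its higher Hessians. The usual proofs combine Euler's identity with a duality theorem. We show that Euler's identity alone suffices: the equation $L^{D-2d}\xi=\beta$ is equivalent to a square linear system whose matrix is the $d$-th Hessian matrix.

## 1. The theorem

Let $k$ be a field, and let $Q=k[X_1,\dots,X_n]$ act on $k[x_1,\dots,x_n]$ by $X_i=\partial/\partial x_i$. Let $F$ be a nonzero form of degree $D$, and put
$$A=Q/\operatorname{Ann}_QF=A_0\oplus\dots\oplus A_D .$$
By definition, each $\beta\in A_j$ gives a well-defined form $\beta F$ of degree $D-j$, and $\beta F=0$ exactly when $\beta=0$. We count $0$ as a form of every degree.

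For $0\le d\le D/2$, choose any basis $\alpha_1,\dots,\alpha_h$ of $A_d$. The *$d$-th Hessian matrix* of $F$ is
$$H_d=(\alpha_i\alpha_jF)_{i,j=1}^h .$$
For $d=0$ we take the basis $\{1\}$, so $H_0=(F)$.

As in [MW], an element $L\in A_1$ is a *strong Lefschetz element* if $L^{D-2d}\colon A_d\to A_{D-d}$ is bijective for all $0\le d\le D/2$. The equivalent definition by full rank is treated in §4.1.

**Theorem** ([W, Theorem 4], [MW, Theorem 3.1]). *Suppose that $\operatorname{char}k=0$ or $\operatorname{char}k>D$. Let $a\in k^n$ and $L=a_1X_1+\dots+a_nX_n$. For each $0\le d\le D/2$,*
$$L^{D-2d}\colon A_d\to A_{D-d}\ \text{ is bijective}\iff \det H_d(a)\neq0. \tag{$*$}$$
*Hence $L$ is a strong Lefschetz element if and only if $F(a)\ne0$ and $\det H_d(a)\ne0$ for $d=1,\dots,\lfloor D/2\rfloor$.*

## 2. Earlier proofs, and what is new

Maeno and Watanabe attribute the theorem to [W], which I know only through later accounts. Their proof has four ingredients:

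1. The algebra $A$ is Gorenstein, by Macaulay's theorem [MW, Theorem 2.1].
2. A graded Artinian Gorenstein algebra satisfies Poincaré duality, so $A_{D-d}\cong A_d^*$ [MW, Proposition 2.1].
3. Under this isomorphism, the Lefschetz map becomes a bilinear form on $A_d$.
4. Euler's identity, formula (1) below, computes the Gram matrix of that form.

Macias Marques, McDaniel, Seceleanu and Watanabe [MMSW, §3.1] follow the same plan. Gondim and Zappalà [GZ, Theorem 2.4] extend the result to mixed Hessians, using Poincaré dual bases. Almeida, Andrade and Gondim [AAG, §3] extend it to non-Gorenstein algebras, using bases that are dual under Macaulay–Matlis duality.

The shortest route I know replaces steps 1 and 2 by a direct proof of Poincaré duality. A nonzero form is detected by a derivative of the same order as its degree (see, for example, [NW, §6.6]). Applying this in degrees $d$ and $D-d$ shows that the pairing $A_d\times A_{D-d}\to k$ is nondegenerate on both sides, and hence perfect. Steps 3 and 4 then follow as before.

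**What is new** is a proof whose only ingredient is the identity in step 4. That identity is classical, and its use on the entries of the Hessian comes from [MW]. Instead of computing a matrix of the Lefschetz map, which requires a basis of $A_{D-d}$, we solve the equation $L^{D-2d}\xi=\beta$ for each $\beta$. We therefore need no Gorenstein property, perfect pairing, bilinear form or dual basis. We do not even need to know that $\dim A_d=\dim A_{D-d}$.

The earlier proofs are short once duality is available, so the gain is the removal of that stage. All that remains of it is that a form of degree $d$ is determined by its $d$-th derivatives, which is read off from the same identity. The other half of duality is never used, and §4.2 shows that the proof works unchanged in cases where that half is false.

## 3. The proof

Let $P$ be a form of degree $e$, and let $t,y_1,\dots,y_n$ be new indeterminates. Differentiate $P(ty)=t^eP(y)$ a total of $e$ times with respect to $t$. Since the $e$-th derivatives of $P$ are constants, the chain rule gives Euler's identity
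$$(y_1X_1+\dots+y_nX_n)^eP=e!\,P(y). \tag{1}$$

Put $m=D-2d$. Given $\xi=\sum_jc_j\alpha_j\in A_d$ and $\beta\in A_{D-d}$, let $G=(L^m\xi-\beta)F$, a form of degree $d$. Then
$$
\begin{aligned}
L^m\xi=\beta
&\iff G=0\\
&\iff \alpha_iG=0 &&\text{for } i=1,\dots,h\\
&\iff m!\sum_{j=1}^h(\alpha_i\alpha_jF)(a)\,c_j=\alpha_i\beta F &&\text{for } i=1,\dots,h.
\end{aligned}
$$

- The first equivalence is the definition of $A$.
- For the second, suppose that every $\alpha_i$ kills $G$. So does $\operatorname{Ann}_QF$, and hence so does every element of $Q_d$. Then (1) gives $d!\,G=0$. The converse is trivial.
- The third is (1) with $P=\alpha_i\alpha_jF$, $e=m$ and $y=a$.

The last line is a square linear system over $k$ in the unknowns $c_j$, with matrix $m!\,H_d(a)$. If $\det H_d(a)\ne0$, it has exactly one solution for every $\beta$, so $L^m$ is bijective. If $\det H_d(a)=0$, it has a nonzero solution for $\beta=0$, so $L^m$ is not injective. This proves $(*)$, and with it the theorem. $\qquad\blacksquare$

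## 4. Two complements

Neither of these is used in the proof above.

### 4.1. The definition by full rank

The paper [MW] works with the definition in §1, but also records another: $L^{j-i}\colon A_i\to A_j$ should be injective or surjective for all $0\le i\le j\le D$. Under the hypotheses of the theorem the two definitions agree. We include the standard argument so that the theorem is proved under either one.

Let $0\le d\le D$, and let $\alpha_1,\dots,\alpha_h$ be a basis of $A_d$. The argument for the second equivalence in §3, applied to $G=\beta F$, shows that
$$A_{D-d}\to k^h,\qquad \beta\mapsto(\alpha_i\beta F)_i$$
is injective. Thus $\dim A_{D-d}\le\dim A_d$. Replacing $d$ by $D-d$ gives equality, so any map $A_d\to A_{D-d}$ of full rank is bijective.

Conversely, let $L$ be a strong Lefschetz element in the sense of §1, and let $i\le j$.

- If $i+j\le D$, the bijection $A_i\to A_{D-i}$ factors as $A_i\to A_j\to A_{D-i}$. So $A_i\to A_j$ is injective.
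- If $i+j\ge D$, the bijection $A_{D-j}\to A_j$ factors as $A_{D-j}\to A_i\to A_j$. So $A_i\to A_j$ is surjective.

Here every arrow is multiplication by the appropriate power of $L$.

### 4.2. The proof works where duality fails

We keep the action by ordinary differentiation, even in small characteristic.

**Proposition.** *For a fixed $0\le d\le D/2$, the equivalence $(*)$ holds in every characteristic $p>\max(d,\,D-2d)$.*

*Proof.* Identity (1) holds over any field. The only assumption on $k$ used in §3 is that $d!$ and $m!$ are nonzero. $\blacksquare$

This hypothesis does not imply duality between $A_d$ and $A_{D-d}$. For example, take $p=5$ and
$$F=u^6+v^3w^3,$$
and write $U,V,W$ for the three partial derivatives. The forms
$$UF=u^5,\qquad VF=3v^2w^3,\qquad WF=3v^3w^2$$
are linearly independent, so $\dim A_1=3$. Every homogeneous operator of degree at least $2$ kills $u^6$. Hence, for $j\ge2$, the monomials $V^rW^s$ with $r+s=j$ and $r,s\le3$ form a basis of $A_j$. The Hilbert function is therefore
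$$(1,3,3,4,3,2,1).$$

This algebra is not Gorenstein, since both $U$ and $V^3W^3$ lie in its socle. There is no perfect pairing between $A_1$ and $A_5$, since their dimensions differ. Nevertheless, the proof in §3 applies word for word for $d=1,2,3$. So that proof does not rely on Poincaré duality, even implicitly.
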